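\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Multiplicity-free varieties and shellings of their initial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

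\begin{abstract}
Scholten and Vinzant showed that circuit polynomials form a universal Gr\"obner basis for a semi-inverted linear space and that the resulting initial complexes are shellable. We find the exact range of this phenomenon among irreducible varieties: if every initial ideal of a prime ideal is squarefree, then every one of them is the Stanley--Reisner ideal of a shellable complex. The proof is a combinatorial simplex method that cannot cycle. We deduce a minimal universal Gr\"obner basis, with its shellings, for the projective closure of a semi-inverted linear space. The method also works without a variety and shows that the external activity complex of any pair of matroids is shellable, as Berget and Fink expected.
\end{abstract}

\maketitle

\section{Introduction}

Proudfoot and Speyer \cite{PS} proved that a reciprocal linear space has a universal Gr\"obner basis indexed by the circuits of a matroid, and that it degenerates to the broken circuit complex. Scholten and Vinzant \cite[Theorem 1.1]{SV} extended this to the \emph{semi-inverted linear space} $\inv_I(\cL)$, obtained from a linear space $\cL$ by inverting the coordinates in a subset $I\subseteq[n]$. Its initial ideals are the Stanley--Reisner ideals of the semi-broken circuit complexes, which are shellable \cite[Corollary 3.6]{SV}. They also observed that their Gr\"obner basis does not remain universal on the projective closure \cite[Example 4.3]{SV}.

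In this paper we determine all irreducible varieties with shellable initial complexes for every term order. Let $\kk$ be any field and $P\subset\kk[\x]=\kk[x_1,\dots,x_n]$ a prime ideal. A \emph{circuit} of $P$ is a minimal set $C\subseteq[n]$ with $P\cap\kk[x_e:e\in C]\neq0$. This intersection is generated by one irreducible polynomial $f_C$, the \emph{circuit polynomial}. A polynomial is \emph{multi-affine} if it has degree at most one in each variable. We write $P^h\subset\kk[\x,\y]$ for the ideal of the closure of the variety of $P$ in $(\PP^1)^n$.

\begin{thm}\label{thm:main}
For a prime ideal $P\subset\kk[\x]$, the following are equivalent:
\begin{enumerate}
\item every circuit polynomial of $P$ is multi-affine,
\item every initial ideal of $P$ is squarefree,
\item every initial ideal of $P$ is the Stanley--Reisner ideal of a pure shellable complex,
\item every initial ideal of $P^h$ is the Stanley--Reisner ideal of a pure shellable complex.
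\end{enumerate}
In this case the circuit polynomials form a universal Gr\"obner basis for $P$, no proper subset of them does, and their multi-homogenizations form a universal Gr\"obner basis for $P^h$.
\end{thm}

Condition (1) says that the closure in $(\PP^1)^n$ is \emph{multiplicity-free}. The equivalence of (1) and (2), the Gr\"obner basis property, and the Cohen--Macaulayness of the initial ideals were known through \cite{Brion,CDG,HL}. The new assertions are (3) and (4). Our proof does not use the earlier results, and it gives the facets and the shelling order explicitly.

The theorem of \cite{SV} is the case of $\inv_I(\cL)$. We can also complete it on the projective closure. Assume that the matroid $M(\cL)$ has no loops in $I$. For a circuit $C$ of $M(\cL)$, let $\sum_{e\in C}a_ex_e$ be a nonzero form vanishing on $\cL$, and write $\x^S=\prod_{e\in S}x_e$. The circuit polynomials of $\inv_I(\cL)$ are
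\begin{equation}\label{eq:fC}
f_C=\sum_{i\in C\cap I}a_i\,\x^{(C\cap I)\setminus i}+\sum_{j\in C\setminus I}a_jx_j\,\x^{C\cap I}.
\end{equation}
Call $C$ \emph{mixed} if it meets both $I$ and its complement, and \emph{unmixed} otherwise. Call $D\subseteq[n]$ a \emph{mixed double circuit} if it is minimal with $|D|-\rk(D)=2$ and contains no unmixed circuit. For such $D$, choose a basis $a,a'$ of the linear forms supported in $D$ that vanish on $\cL$, and put
\[
q_D=\sum_{i\in D\cap I}\ \sum_{j\in D\setminus I}(a_ia'_j-a_ja'_i)\,x_j\,\x^{(D\cap I)\setminus i}.
\]

\begin{thm}\label{thm:proj}
Let $\cJ\subset\kk[x_0,\dots,x_n]$ be the ideal of the closure of $\inv_I(\cL)$ in $\PP^n$. The homogenizations of the polynomials \eqref{eq:fC}, together with the $q_D$ for all mixed double circuits $D$, form an inclusion-minimal universal Gr\"obner basis for $\cJ$. Every initial ideal of $\cJ$ arises from the Stanley--Reisner ideal of a pure shellable complex on $\{0,\dots,n\}$ by substituting $x_0^2$ for $x_0$.
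\end{thm}

Berget and Fink \cite{BF} defined the external activity complex $\Delta_w(M_1,M_2)$ of a pair of matroids in their proof of Speyer's $f$-vector conjecture. They showed that it is Cohen--Macaulay, and stated after their Theorem D that they believe, but cannot prove, that it is shellable. For pairs realizable over a common field this follows from Theorem~\ref{thm:main}. We prove it in general.

\begin{thm}\label{thm:pair}
For any two matroids $M_1,M_2$ on $[n]$ without a common loop and any generic weight $w$, the complex $\Delta_w(M_1,M_2)$ is shellable.
\end{thm}

Section~\ref{sec:back} fixes notation and reviews earlier work. In Section~\ref{sec:complex} we attach a simplicial complex to a matroid with signed circuits and give a criterion for it to be shellable. Theorems~\ref{thm:main}, \ref{thm:proj} and \ref{thm:pair} are proved in Sections~\ref{sec:proof}, \ref{sec:proj} and \ref{sec:pair}. In Section~\ref{sec:sharp} we show that shellability cannot be strengthened to vertex decomposability, and that irreducibility cannot be replaced by a condition on Hilbert series.

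\section{Background}\label{sec:back}

Throughout, $E=[n]$. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$.

\subsection{Gr\"obner bases and circuit polynomials}
Initial ideals are taken with respect to term orders. A subset of an ideal is a \textbf{universal Gr\"obner basis} if its leading monomials generate the initial ideal for every term order; see \cite{Sturmfels}.

For a prime $P\subset\kk[\x]$, let $K$ be the fraction field of $\kk[\x]/P$ and $\xi_e\in K$ the image of $x_e$. The circuits of $P$ are the circuits of the \textbf{algebraic matroid}, in which $S$ is independent if $\xi_S=\{\xi_e:e\in S\}$ is algebraically independent. The polynomial $f_C$ involves every variable indexed by $C$. Grade $\kk[\x,\y]$ by $\Z^E$, giving $x_e$ and $y_e$ the $e$th unit vector as degree. Then $P^h$ is spanned by the multi-homogeneous polynomials $f(\x,\y)$ with $f(\x,\mathbf 1)\in P$. We write $f^h$ for the multi-homogenization of $f\in\kk[\x]$.

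\subsection{Simplicial complexes and shellings}
The \textbf{Stanley--Reisner ideal} $\mathcal I_\Delta$ of a simplicial complex $\Delta$ is generated by the squarefree monomials of its non-faces. A \textbf{shelling} of a pure complex is an ordering of its facets such that, whenever $F'$ precedes $F$, there are a vertex $v\in F\setminus F'$ and a facet $F''$ preceding $F$ with $F\setminus F''=\{v\}$. A shelling induces a shelling of every link. A shellable complex is Cohen--Macaulay over every field, and any two of its facets are joined by a chain of facets in which consecutive members differ in one vertex. See \cite{Bjorner}.

\subsection{Matroids}
We follow \cite{Oxley}. For a basis $B$ and $e\notin B$, the unique circuit in $B+e$ is denoted $C(B,e)$. For $b\in B$, the set $B-b+e$ is a basis exactly when $b\in C(B,e)$. Section~\ref{sec:pair} uses three further facts.
\begin{enumerate}
\item[(M1)] If $\varrho$ is an increasing, integer-valued, submodular set function, then the minimal nonempty sets $C$ with $\varrho(C)\le|C|$ are the circuits of a matroid \cite[\S11.1]{Oxley}.
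\item[(M2)] (Rado) Subsets $V_u$, $u\in U$, of a matroid have an independent system of distinct representatives if and only if $\rk(\bigcup_{u\in X}V_u)\ge|X|$ for all $X\subseteq U$ \cite[\S11.2]{Oxley}.
\item[(M3)] Give the elements of a matroid of rank $m$ positive weights, and weight a set by the product over its elements. For an $m$-subset $X\subseteq U$, let $\omega(X)$ be the largest weight of a basis that is a system of distinct representatives of $(V_u)_{u\in X}$, or $0$ if there is none. Then for all $X,Y$ and $u\in X\setminus Y$ there is $u'\in Y\setminus X$ with
\[\omega(X)\,\omega(Y)\le\omega(X-u+u')\,\omega(Y-u'+u).\]
This is the multiplicative form of the theorem that induction through a bipartite graph preserves valuated matroids \cite[\S5.2]{Murota}.
\end{enumerate}

\subsection{Multiplicity-free varieties}
Brion \cite{Brion} proved that multiplicity-free subvarieties of flag varieties are normal and Cohen--Macaulay, and Larson \cite{Larson} recently showed that they are $F$-rational in positive characteristic. In a product of projective spaces their ideals are the prime Cartwright--Sturmfels ideals of Conca, De Negri and Gorla \cite{CDG,CCC}, all of whose initial ideals are squarefree. Huang and Larson \cite{HL} related multiplicity-freeness in $(\PP^1)^n$ to multi-affine universal Gr\"obner bases. Eur, Fink and Larson \cite{EFL} proved Cohen--Macaulayness for the larger class of \emph{kindred} subschemes of $(\PP^1)^n$, which is defined by a condition on the Hilbert polynomial. Wang \cite{Wang} used their work to extend the Cohen--Macaulayness theorem of \cite{BF} to tuples of matroids.

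Shellability for all term orders was known in special families. For unimodular toric ideals the initial complexes are regular triangulations \cite[Chapter 8]{Sturmfels}, which have line shellings. For the closure of a linear space in $(\PP^1)^n$ they are the external activity complexes of Ardila and Boocher \cite{AB}, shelled by Ardila, Castillo and Samper \cite{ACS}. Broken circuit complexes and their semi-broken analogues are links in these \cite{SV}.

\section{A complex of signed circuits}\label{sec:complex}

Let $N$ be a matroid of rank $d$ on $E$. For $S\subseteq E$ put $S^\pm=\{e^+,e^-:e\in S\}$, and say that the vertices $e^+$ and $e^-$ lie \emph{over} $e$. A \textbf{signing} of $N$ assigns to each circuit $C$ a set $\sigma(C)\subset C^\pm$ with exactly one vertex over each element of $C$. Define
\[
\Delta(\sigma)=\{G\subseteq E^\pm:\ G\text{ contains no }\sigma(C)\}.
\]
For a basis $B$ and $e\notin B$, let $\eps_B(e)\in\{+,-\}$ be the sign \emph{opposite} to that of $e$ in $\sigma(C(B,e))$, and put
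\[
F_B=B^\pm\cup\{e^{\eps_B(e)}:e\notin B\}.
\]
These sets follow the pattern of the facets in \cite{AB,BF}. For regular matroids, similar data appear as circuit signatures in \cite{BBY,Ding}.

Suppose that $|A|=d-1$ and that $A+b$, $A+g$, $A+e$ are three distinct bases. We say that $g$ \textbf{separates} $b$ from $e$ over $A$ if $\eps_{A+b}(g)\ne\eps_{A+e}(g)$. This is symmetric in $b$ and $e$. It may help to picture $A$ as a line in an affine hyperplane arrangement, on which the hyperplane $g$ passes between the vertices $A+b$ and $A+e$.

\begin{definition}\label{def:euclid}
The signing $\sigma$ is \textbf{Euclidean} if, for each $e\in E$, there is a total order $<_e$ on the circuits containing $e$ such that
\[
C(A+b,e)<_eC(A+g,e)\qquad\text{whenever $g$ separates $b$ from $e$ over $A$.}
\]
\end{definition}

Thus the simplex method, moving towards the hyperplane $e$, cannot cycle. The name and this point of view are borrowed from the Euclidean oriented matroid programs of Edmonds, Fukuda and Mandel; see \cite[Chapter 10]{OM}. For the rest of this section, $\sigma$ is Euclidean.

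\begin{lem}\label{lem:pivot}
Let $B$ be a basis, $e\notin B$, and $v\in\sigma(C(B,e))$ a vertex over an element $b\ne e$. There is a basis $B'=B-b+g$ with $F_B\setminus F_{B'}=\{v\}$ such that either $g=e$ or $C(B,e)<_eC(B',e)$.
\end{lem}

\begin{proof}
Put $A=B-b$, so that $A+e$ is a basis. All separations below are over $A$. First note:
\begin{equation}\label{eq:triple}
\text{among three elements, at most one separates the other two.}
\end{equation}
Indeed, if $i$ separates $j$ from $k$ and $j$ separates $i$ from $k$, then Definition~\ref{def:euclid} gives two opposite inequalities for $<_k$.

If no element separates $b$ from $e$, let $g=e$. Otherwise, among the elements separating $b$ from $e$, choose $g$ with $C(A+g,e)$ smallest. Put $B'=A+g$. If $g\neq e$, then $C(B,e)<_eC(B',e)$ by definition.

We claim that no element $h$ separates $b$ from $g$. This is clear if $g=e$, so suppose that $g\ne e$ and that $h$ exists. By \eqref{eq:triple}, $h\ne e$ and $g$ does not separate $b$ from $h$. Since $g$ separates $b$ from $e$, it separates $h$ from $e$, and so $C(A+h,e)<_eC(A+g,e)$. By \eqref{eq:triple} again, $h$ does not separate $g$ from $e$. Hence $h$ separates $b$ from $e$, contrary to the choice of $g$.

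Now let $h\notin B\cup B'$. If $A+h$ is a basis, the claim gives $\eps_B(h)=\eps_{B'}(h)$. If not, then $C(B,h)=C(B',h)$, with the same conclusion. Finally, $\eps_{B'}(b)=\eps_{A+e}(b)$, either because $g=e$ or by \eqref{eq:triple}. As $C(A+e,b)=C(B,e)$, this sign is opposite to that of $v$. Therefore $F_B\setminus F_{B'}=\{v\}$.
\end{proof}

\begin{lem}\label{lem:simplex}
Let $B$ be a basis, $e\notin B$ and $G\subseteq F_B$. There is a basis $B^*$ with $G\subseteq F_{B^*}$ such that either
\begin{itemize}
\item[(a)] $e\in B^*$, or
\item[(b)] $e\notin B^*$, $\ \eps_{B^*}(e)=\eps_B(e)$, $\ C(B,e)\le_eC(B^*,e)$, and $\sigma(C(B^*,e))\setminus\{e^+,e^-\}\subseteq G$.
\end{itemize}
\end{lem}

\begin{proof}
If (b) fails for $B^*=B$, apply Lemma~\ref{lem:pivot} to a vertex $v\in\sigma(C(B,e))\setminus\{e^+,e^-\}$ outside $G$. The set $F_{B'}$ contains $G$ and the vertex $e^{\eps_B(e)}$. Either $e\in B'$, or the circuit of $e$ has strictly increased and we repeat. The process ends because there are finitely many circuits.
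\end{proof}

Put $\kappa_e(B)=C(B,e)$ for $e\notin B$. For $e\in B$ put $\kappa_e(B)=\infty$, a symbol larger than every circuit in the order $<_e$.

\begin{thm}\label{thm:shell}
If $\sigma$ is Euclidean, then $\Delta(\sigma)$ is pure and its facets are the sets $F_B$, one for each basis $B$. Listing them in decreasing lexicographic order of $(\kappa_1(B),\dots,\kappa_n(B))$ gives a shelling.
\end{thm}

\begin{proof}
\emph{Each $F_B$ is a face.} Otherwise fix a circuit $C$ with $\sigma(C)\subseteq F_B$ for some $B$, and choose such a $B$ with $|B\cap C|$ maximal. Take $e\in C\setminus B$ and apply Lemma~\ref{lem:simplex} to $G=\sigma(C)\cup(B\cap C)^\pm$. Then $B\cap C\subseteq B^*$, so maximality rules out (a). In case (b) we have $C(B^*,e)\subseteq C$, and these circuits are equal. Then $F_{B^*}$ omits the vertex of $\sigma(C)$ over $e$, a contradiction.

\emph{Each face $G$ lies in some $F_B$.} Choose $B$ with $|G\cap F_B|$ maximal, and suppose that $v\in G\setminus F_B$ lies over $e$. Then $e\notin B$. Apply Lemma~\ref{lem:simplex} to $G\cap F_B$. In case (a), $F_{B^*}$ also contains $v$, contrary to maximality. In case (b), $v\notin F_{B^*}$, so $v\in\sigma(C(B^*,e))$. Then $\sigma(C(B^*,e))\subseteq G$, which is impossible for a face. The sets $F_B$ are distinct and all have size $n+d$, so the first assertion follows.

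\emph{The order is a shelling.} The sequence $(\kappa_e(B))_e$ determines $B$. Suppose that $B'$ precedes $B$, and let $e$ be the first index where their sequences differ. Then $e\notin B$, and $C=C(B,e)$ satisfies $C<_e\kappa_e(B')$. Put $G=\sigma(C)\setminus\{e^+,e^-\}$, a subset of $F_B$.

Suppose that $G\subseteq F_{B'}$. No basis $B^*$ containing $e$ has $G\subseteq F_{B^*}$, since $\sigma(C)$ is not a face. Hence $e\notin B'$, and Lemma~\ref{lem:simplex} applied to $B'$ and $G$ ends in case (b). As before $C(B^*,e)=C$, so $\kappa_e(B')\le_eC$, a contradiction.

So there is a vertex $v\in G\setminus F_{B'}$. It lies over some $b\in B\setminus B'$. Lemma~\ref{lem:pivot} gives a basis $B''=B-b+g$ with $F_B\setminus F_{B''}=\{v\}$ and $\kappa_e(B)<_e\kappa_e(B'')$. Let $i<e$, so that $\kappa_i(B)=\kappa_i(B')$. If this value is $\infty$, then $i\in B\cap B'\subseteq B''$. If it is a circuit $C_i$, then $C_i-i\subseteq B\cap B'\subseteq B''$, so $i\notin B''$ and $C(B'',i)=C_i$. In both cases $\kappa_i(B'')=\kappa_i(B)$. Thus $B''$ precedes $B$, as required.
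\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $P$ be a prime ideal with multi-affine circuit polynomials, and let $N$ be its algebraic matroid. Fix a term order on $\kk[\x,\y]$ and identify $x_e$ with $e^+$ and $y_e$ with $e^-$. The leading monomial of $f_C^h$ defines a signing $\sigma(C)$ of $N$. To show that it is Euclidean, we expand each coordinate as a series in the coordinates of a basis.

The term order induces a total order, compatible with multiplication, on the Laurent monomials in new variables $t_1,\dots,t_n$. Namely, $t^\alpha<t^\beta$ if $\x^\alpha\y^{\nu-\alpha}<\x^\beta\y^{\nu-\beta}$ for one, and hence every, $\nu\in\Z^E$ for which the exponents make sense after multiplying both sides by a common monomial. Let $\mathbb H$ be the field of \emph{Hahn series} for this order \cite{Neumann}. Its elements are the formal $\kk$-linear combinations of Laurent monomials in which every nonempty subset of the support has a largest member. Write $|p|$ for the largest monomial of $p\in\mathbb H$, with $|0|=0$ smaller than every monomial. Then $|pq|=|p||q|$ and $|p+q|\le\max(|p|,|q|)$, with equality if $|p|\ne|q|$. The field $\mathbb H$ contains $\kk(t_E)$, and the series of an element of $\kk(t_S)$ involves only the variables $t_S$.

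Fix a total order on the set $\kk$ with least element $0$. Order $\mathbb H$ lexicographically: $p\prec q$ if, at the monomial $|p-q|$, the coefficient of $p$ is smaller than that of $q$. This is a total order.

Let $B$ be a basis, $e\notin B$ and $C=C(B,e)$. Write $f_C=p\,x_e-q$, where $p\ne0$ and $q$ are polynomials in the variables indexed by $C-e$. Then $\xi_e=q(\xi)/p(\xi)$. Hence $K=\kk(\xi_B)$, and there is an embedding $\iota_B:K\to\mathbb H$ with $\iota_B(\xi_b)=t_b$ for $b\in B$. The series $r_{B,e}=\iota_B(\xi_e)=q(t)/p(t)$ does not involve $t_e$. The leading monomial of $f_C^h$ contains $x_e$ exactly when $|p(t)|\,t_e>|q(t)|$, so
\begin{equation}\label{eq:sign}
\eps_B(e)=-\ \text{ if }\ |r_{B,e}|<t_e,\qquad\qquad \eps_B(e)=+\ \text{ if }\ |r_{B,e}|>t_e.
\end{equation}
Define $\rho_{B,e}=r_{B,e}/t_e$ in the first case and $\rho_{B,e}=t_e/r_{B,e}$ in the second. This series depends only on $e$ and $C(B,e)$.

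\begin{prop}\label{prop:euclid}
If $g$ separates $b$ from $e$ over $A$, then $\rho_{A+b,e}\prec\rho_{A+g,e}$. Consequently $\sigma$ is Euclidean.
\end{prop}

\begin{proof}
Replacing the pair $(\xi_g,t_g)$ by $(1/\xi_g,1/t_g)$ reverses the comparisons \eqref{eq:sign} for $g$, and changes neither the embeddings nor the series $\rho$. The same holds for $e$. Writing $r=r_{A+b,g}$, we may therefore assume that
\begin{equation}\label{eq:normal}
|r|<t_g<|r_{A+e,g}|\qquad\text{and}\qquad |r_{A+g,e}|<t_e.
\end{equation}
The embeddings for $A+b$, $A+g$ and $A+e$ agree on $\kk(\xi_A)$, which we identify with $\kk(t_A)$. Each of $\xi_g$ and $\xi_e$ generates $K$ over this field. Hence $\xi_e=m(\xi_g)$ for a M\"obius transformation
\[
m(z)=\frac{\alpha z+\beta}{\gamma z+\delta},\qquad\alpha,\beta,\gamma,\delta\in\kk(t_A),\quad\alpha\delta-\beta\gamma\ne0.
\]
It follows that
\[
r_{A+b,e}=m(r),\qquad r_{A+g,e}=m(t_g),\qquad r_{A+e,g}=\frac{\beta-\delta t_e}{\gamma t_e-\alpha}.
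\]
The nonzero members of the list $|\alpha|t_g$, $|\beta|$, $|\gamma|t_gt_e$, $|\delta|t_e$ are distinct monomials. Since $|m(t_g)|<t_e$, the largest is $|\gamma|t_gt_e$ or $|\delta|t_e$. Since $|r_{A+e,g}|>t_g$, it is $|\beta|$ or $|\delta|t_e$. So the largest is $|\delta|t_e$, and $|\gamma|t_g<|\delta|$. Using $|r|<t_g$ we obtain
\[
|m(t_g)-m(r)|=\left|\frac{(\alpha\delta-\beta\gamma)(t_g-r)}{(\gamma t_g+\delta)(\gamma r+\delta)}\right|=\frac{|\alpha\delta-\beta\gamma|}{|\delta|^2}\,t_g.
\]
This monomial involves $t_g$, so it does not occur in $m(r)\in\kk(t_{A+b})$. It therefore occurs in $m(t_g)$. In particular it is at most $|m(t_g)|$, which gives $|m(r)|\le|m(t_g)|<t_e$. Thus
\[
\rho_{A+b,e}=m(r)/t_e\qquad\text{and}\qquad\rho_{A+g,e}=m(t_g)/t_e.
\]
At the largest monomial where these two series differ, the first has coefficient zero. This proves the inequality. For $<_e$ we now order circuits by their series $\rho$, breaking any ties arbitrarily.
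\end{proof}

\begin{lem}\label{lem:standard}
If $f\in P^h$ is nonzero and multi-homogeneous, then the support of its leading monomial is not contained in any $F_B$.
\end{lem}

\begin{proof}
Define $(p_e,q_e)\in\mathbb H^2$ to be $(1,1)$ if $e\in B$, $(\rho_{B,e},1)$ if $\eps_B(e)=-$, and $(1,\rho_{B,e})$ if $\eps_B(e)=+$. Then $|p_e|,|q_e|\le1$ and $t_ep_e/q_e=\iota_B(\xi_e)$. Moreover $p_e=1$ if $e^+\in F_B$, and $q_e=1$ if $e^-\in F_B$. Write $f=\sum_\alpha c_\alpha\x^\alpha\y^{\nu-\alpha}$. Since $f\in P^h$,
\[
\sum_\alpha c_\alpha\,t^\alpha\,p^\alpha q^{\nu-\alpha}=0.
\]
The largest monomial of the term indexed by $\alpha$ is at most $t^\alpha$. If the leading monomial of $f$ were supported in $F_B$, its term would equal $c_\alpha t^\alpha$ and would strictly dominate all the others. Then the sum could not vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(4). The leading monomials of the $f_C^h$ generate $\mathcal I_{\Delta(\sigma)}$, so $\mathcal I_{\Delta(\sigma)}\subseteq\In(P^h)$. By Proposition~\ref{prop:euclid} and Theorem~\ref{thm:shell}, the complex $\Delta(\sigma)$ is pure and shellable with facets $F_B$. Lemma~\ref{lem:standard} then gives the reverse inclusion. This also shows that the $f_C^h$ form a universal Gr\"obner basis.

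(4)$\Rightarrow$(3). Extend a term order on $\kk[\x]$ to $\kk[\x,\y]$ by comparing the $\x$-parts of monomials first. For multi-homogeneous polynomials, taking leading terms then commutes with setting $\y=\mathbf 1$. So $\In(P)$ is obtained from $\In(P^h)=\mathcal I_\Delta$ by setting $\y=\mathbf 1$. As $\In(P)$ is a proper ideal, $\{e^-:e\in E\}$ is a face of $\Delta$, and $\In(P)$ is the Stanley--Reisner ideal of its link. This link is pure and shellable. The same substitution shows that, under (1), the $f_C$ form a universal Gr\"obner basis for $P$.

(3)$\Rightarrow$(2) is immediate.

(2)$\Rightarrow$(1). Given $e\in C$, take a lexicographic order in which the variables outside $C$ are largest and $x_e$ comes next. By elimination, the leading monomial of $f_C$ is a minimal generator of $\In(P)$. The exponent of $x_e$ in it is the degree of $f_C$ in $x_e$, which is therefore one.

For this order, every Gr\"obner basis of $P$ contains a nonzero polynomial in the variables of $C$. The only such circuit polynomial is $f_C$, so it cannot be omitted.
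\end{proof}

\begin{cor}\label{cor:CS}
Every initial ideal of a prime Cartwright--Sturmfels ideal is the Stanley--Reisner ideal of a pure shellable complex.
\end{cor}

\begin{proof}
All initial ideals of a Cartwright--Sturmfels ideal are squarefree \cite{CDG}, so condition (2) holds.
\end{proof}

\begin{ex}
Condition (2) is known for the maximal minors of a generic matrix \cite{BZ}, for multiview ideals \cite{CDG2}, and for matrix Schubert varieties whose Schubert polynomial has all coefficients $0$ or $1$ \cite{HL}. In each case Theorem~\ref{thm:main} gives a shelling for every term order.

For $\inv_I(\cL)$ the algebraic matroid is $M(\cL)$, since inverting a coordinate does not affect algebraic independence, and the polynomials \eqref{eq:fC} are multi-affine. For positive weights $w_1<\dots<w_n$, the leading monomial of $f_C$ has support $C-\min(C)$ if $C\subseteq I$, and $(C\cap I)+\max(C\setminus I)$ otherwise. These are the $I$-broken circuits, and we recover \cite[Theorem 1.1 and Corollary 3.6]{SV} over any field.
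\end{ex}

\section{The projective closure of a semi-inverted linear space}\label{sec:proj}

The projective closure itself need not satisfy the conditions of Theorem~\ref{thm:main}, because $x_0$ appears squared in its equations. We apply the theorem after taking $x_0^2$ as a coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $J=E\setminus I$, let $\ell_1,\dots,\ell_n$ be the coordinate functions on $\cL$, and let $z$ be transcendental over the function field $\kk(\cL)$. The ideal $\cJ$ is the kernel of the map sending $x_0$ to $z$, $x_i$ to $z/\ell_i$ for $i\in I$, and $x_j$ to $z\ell_j$ for $j\in J$. After the automorphism $\ell_e\mapsto\ell_e/z$ of $\kk(\cL)(z)$, this map becomes $x_0\mapsto z$ and $x_e\mapsto\xi_e$, where
\[
\xi_i=z^2/\ell_i\quad(i\in I),\qquad\qquad\xi_j=\ell_j\quad(j\in J).
\]
Put $\xi_0=z^2$, and let $Q$ be the prime ideal of relations among $\xi_0,\dots,\xi_n$. We view $Q$ inside $\kk[x_0^2,x_1,\dots,x_n]$. Since $1$ and $z$ are linearly independent over $\kk(\cL)(z^2)$, we have $\cJ=Q\oplus x_0Q$. Hence, for every term order, $\In(\cJ)$ is generated by $\In(Q)$, and a subset of $Q$ is a Gr\"obner basis for $\cJ$ if and only if it is one for $Q$. By Theorem~\ref{thm:main}, it suffices to show that the listed polynomials, which are multi-affine in $x_0^2,x_1,\dots,x_n$, are the circuit polynomials of $Q$.

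For a vector $a\in\kk^n$ put $a_I=\sum_{i\in I}a_i/\xi_i$ and $a_J=\sum_{j\in J}a_j\xi_j$. If the form $a$ vanishes on $\cL$, then
\begin{equation}\label{eq:rel}
\xi_0\,a_I+a_J=0.
\end{equation}
Clearing denominators shows that the homogenization of $f_C$ lies in $Q$. Its variables are indexed by $C$ if $C$ is unmixed, and by $C+0$ if $C$ is mixed.

For a mixed double circuit $D$, equation \eqref{eq:rel} gives $a_Ia'_J-a_Ja'_I=0$, so $q_D\in Q$. The restrictions of $a$ and $a'$ to $I$ are linearly independent, since otherwise $D\cap J$ would contain a circuit. The same is true of their restrictions to $J$. Hence $q_D\ne0$.

Consider the family consisting of the unmixed circuits, the sets $C+0$ with $C$ mixed, and the mixed double circuits. No member contains another, and we have shown that each is dependent in the algebraic matroid of $Q$. Let $Z\subseteq\{0,\dots,n\}$ contain no member. We claim that $Z$ is independent. If $Z-0$ is independent in $M(\cL)$, then $z^2$ and the $\ell_e$ with $e\in Z-0$ are algebraically independent, and the claim follows. Otherwise $Z$ contains a circuit $C$ of $M(\cL)$, which must be mixed. Then $0\notin Z$. Also $\rk(Z)=|Z|-1$, since $Z$ contains no mixed double circuit. For the form $a$ of $C$ we have $a_I\ne0$, because $C\cap I$ is nonempty and independent. So $\xi_0=-a_J/a_I$ lies in $\kk(\xi_Z)$. This field therefore equals $\kk(z^2,\ell_e:e\in Z)$, which has transcendence degree $1+\rk(Z)=|Z|$. This proves the claim.

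The family is thus the set of circuits of $Q$. Each listed polynomial is a nonzero multiple of the corresponding circuit polynomial and uses no other variables. Since it is multi-affine and the circuit polynomial involves all of these variables, the multiplier is a constant.
\end{proof}

\begin{ex}
In \cite[Example 4.3]{SV}, the space $\cL\subset\kk^5$ is defined by $x_4=x_1+x_2$ and $x_5=x_1+x_3$, and $I=\{1,2,3\}$. All three circuits are mixed, so $D=\{1,\dots,5\}$ is the only mixed double circuit. It contributes
\[
q_D=x_1x_2x_4+x_2x_3x_4-x_1x_3x_5-x_2x_3x_5.
\]
For the weight $(2,0,0,1,1,1)$, the initial form of $q_D$ is $x_2x_3x_4-x_1x_3x_5-x_2x_3x_5$. This is the generator that was found there to be missing.
\end{ex}

\section{Pairs of matroids}\label{sec:pair}

For matroids that are not realizable there are no series to compare, and we replace them by maximum weights of independent sets. We work a little more generally than Theorem~\ref{thm:pair} requires.

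Let $M$ be a matroid on $E^\pm$ in which each pair $\{e^+,e^-\}$ has rank at least one. By (M1), the minimal nonempty sets $C\subseteq E$ with $\rk_M(C^\pm)\le|C|$ are the circuits of a matroid $N$ on $E$. A nonempty independent set $S$ of $N$ has $\rk_M(S^\pm)\ge|S|+1$, and a circuit $C$ has $\rk_M(C^\pm)=|C|$.

Fix positive real numbers $t_1,\dots,t_n$ such that distinct Laurent monomials in them take distinct values. Give $e^+$ the weight $t_e$ and $e^-$ the weight $1$. By (M2), each circuit $C$ admits an independent set of $M$ with exactly one vertex over each element of $C$. Let $\sigma(C)$ be the unique such set of largest weight.

\begin{thm}\label{thm:matroid}
The signing $\sigma$ of $N$ is Euclidean.
\end{thm}

Let $X$ be a list with entries in $E\cup E^\pm$, where repetition is allowed and order is irrelevant. Replace each entry $e\in E$ by $e^+$ or $e^-$. Let $[X]$ be the largest weight of a result whose entries are distinct and form an independent set of $M$, or $0$ if there is none. We regard sets as lists and write concatenation by juxtaposition.

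\begin{lem}\label{lem:brackets}\leavevmode
\begin{itemize}
\item[(a)] If $B$ is a basis of $N$, then $[Be]>0$ for every $e\in E$, including $e\in B$.
\item[(b)] For any list $X$ and entries $i,j,k,l$, the maximum of the three numbers $[Xij][Xkl]$, $[Xik][Xjl]$, $[Xil][Xjk]$ is attained at least twice. In particular, \[[Xii][Xkl]\le[Xik][Xil].\]
\item[(c)] Let $C$ be a circuit of $N$, let $X$ consist of $|C|$ entries from $C\cup C^\pm$, and let $Y$ have entries in $E\setminus C$. Then $[XY]=[X][Y]'$, where $[Y]'$ is computed in $M/C^\pm$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from (M2) and the rank inequalities above. For (b), apply (M3) to the truncation of $M$ to rank $|X|+2$, with $U$ indexing the entries of $Xijkl$. It shows that each of the three numbers is at most the maximum of the other two. If $M$ has smaller rank, all three vanish. Part (c) holds because an independent set of size $|C|$ in $C^\pm$ is a basis of $C^\pm$.
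\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $B$ be a basis of $N$, $e\notin B$ and $C=C(B,e)$. By parts (a) and (c) of the lemma, for either sign $s$,
\begin{equation}\label{eq:sign2}
\eps_B(e)=s\quad\Longleftrightarrow\quad[Be^s]<[Be^{-s}].
\end{equation}
For $c\in B$ define
\[
u_B(c)=\frac{[Bc]\,[(B-c)ee]}{[Be]^2}.
\]
If $c\notin C$, then $(B-c)ee$ has $|C|+1$ entries in $C$, and $u_B(c)=0$. If $c\in C$, then each of the three lists consists of $B\setminus C$ and $|C|$ entries from $C$. By (c) the factors $[B\setminus C]'$ cancel, so $u_B(c)$ depends only on $C$, $e$ and $c$. It follows that the sequence $\mathbf u(B)$, obtained by sorting the numbers $u_B(c)$ into decreasing order, depends only on $C$ and $e$. Let $<_e$ compare circuits lexicographically by these sequences, breaking ties arbitrarily.

Suppose that $g$ separates $b$ from $e$ over $A$. We must show that $\mathbf u(A+b)$ is lexicographically smaller than $\mathbf u(A+g)$. Put
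\[
\theta=u_{A+g}(g)=\frac{[Agg][Aee]}{[Age]^2}.
\]
This is positive by (a). As a Laurent monomial it has odd degree in $t_g$, while no $u_{A+b}(c)$ involves $t_g$. Thus $\theta$ occurs in $\mathbf u(A+g)$ but not in $\mathbf u(A+b)$. It now suffices to show that the two sequences have the same entries larger than $\theta$.

By \eqref{eq:sign2}, there is a sign $s$ with
\[[Abg^s]<[Abg^{-s}]=[Abg]\qquad\text{and}\qquad[Aeg^{-s}]<[Aeg^s]=[Aeg].\]
Applying (b) to the entries $b,e,g^+,g^-$ and using $[Ag^+g^-]=[Agg]$ gives
\begin{equation}\label{eq:between}
[Abe][Agg]=[Abg][Age].
\end{equation}
Consequently
\[
\frac{u_{A+b}(b)}{\theta}=\frac{[Abb][Age]^2}{[Agg][Abe]^2}=\frac{[Abb][Agg]}{[Abg]^2}\le1,
\]
where the last step is (b).

It remains to compare the entries indexed by $c\in A$. Write $\br{ijk}$ for $[(A-c)ijk]$. For $h\in\{b,g\}$ we have $u_{A+h}(c)=\alpha_h\beta_h$, where
\[
\alpha_h=\frac{\br{hcc}}{\br{hce}},\qquad\beta_h=\frac{\br{hee}}{\br{hce}}.
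\]
Put $Z=\br{bce}\br{gce}$, which is positive by (a), and define $\alpha_0$ and $\beta_0$ by the first two of the formulas
\[
\alpha_0=\frac{\br{bgc}\br{cce}}{Z},\qquad\beta_0=\frac{\br{bge}\br{cee}}{Z},\qquad\theta=\frac{\br{bgc}\br{cee}}{Z}.
\]
The third formula follows from \eqref{eq:between}. Apply (b) to the entries $b,g,c,e$, first with $X=(A-c)c$ and then with $X=(A-c)e$, and divide by $Z$. We find that in each of the triples
\begin{equation}\label{eq:triples}
(\alpha_b,\alpha_g,\alpha_0)\qquad\text{and}\qquad(\beta_b,\beta_g,\beta_0)
\end{equation}
the maximum is attained at least twice. Next, for $h\in\{b,g\}$, the inequality in (b) with $X=(A-c)e$ and with $X=(A-c)h$ gives
\[
\br{cce}\br{hee}\le\br{hce}\br{cee}\qquad\text{and}\qquad\br{hcc}\br{bge}\le\br{bgc}\br{hce}.
\]
These yield $\alpha_0\beta_h\le\theta$ and $\alpha_h\beta_0\le\theta$.

Suppose now that $\alpha_h\beta_h>\theta$ for some $h\in\{b,g\}$. Then $\alpha_h>\alpha_0$ and $\beta_h>\beta_0$. By \eqref{eq:triples}, $\alpha_b=\alpha_g$ and $\beta_b=\beta_g$, so $u_{A+b}(c)=u_{A+g}(c)$. Hence the two sequences have the same entries larger than $\theta$.
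\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The circuits of the diagonal Dilworth truncation $D(M_1,M_2)$ are the minimal nonempty sets $C$ with $\rk_{M_1}(C)+\rk_{M_2}(C)=|C|$. The Stanley--Reisner ideal of $\Delta_w(M_1,M_2)$ has one generator $\x^{I_2}\y^{I_1}$ for each such $C$. Here $C=I_1\sqcup I_2$ is the decomposition into sets $I_j$ independent in $M_j$ for which this monomial has largest $w$-weight. Berget and Fink prove this description for all pairs; see \cite[Theorem B]{BF} and the discussion following it.

Let $M$ be the direct sum of $M_2$, placed on the vertices $e^+$, and $M_1$, placed on the vertices $e^-$. Then $N=D(M_1,M_2)$. Only finitely many strict inequalities between weights are involved, so we may perturb $w$ until the numbers $t_e=\exp(w(x_e)-w(y_e))$ are multiplicatively independent. Then $\Delta_w(M_1,M_2)=\Delta(\sigma)$, and Theorems~\ref{thm:matroid} and~\ref{thm:shell} apply.
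\end{proof}

In particular, every link in $\Delta_w(M_1,M_2)$ is homotopy equivalent to a wedge of spheres of top dimension. As anticipated in \cite{BF}, the homology groups in their formula for the $\omega$-invariant can therefore be taken with integer coefficients.

\section{Limits of the theorem}\label{sec:sharp}

A pure complex is \emph{vertex decomposable} if it is a simplex or has a vertex whose link and deletion are both pure and vertex decomposable. This property is stronger than shellability, and it is the one suggested by deletion--contraction recursions such as \cite[Theorem 3.2]{SV}. It can fail in the setting of Theorem~\ref{thm:main}.

\begin{ex}
Let $P=\langle x_1-x_2,\ x_3-x_4,\ x_5-x_6,\ x_1x_3x_5-1\rangle$. Its circuit polynomials are the three linear generators and the eight polynomials $x_ix_jx_k-1$ with $i\in\{1,2\}$, $j\in\{3,4\}$, $k\in\{5,6\}$. Give $x_1,x_3,x_5$ weight $3$, give $x_2,x_4,x_6$ weight $1$, and give each $y_e$ weight $2$. The leading monomials of the $f_C^h$ include $x_1y_2$, $y_1y_4y_6$ and $x_2x_3x_5$. By symmetry, every vertex of $E^\pm$ lies in some $\sigma(C)$.

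Let $v$ be a vertex over $e$. Since $v$ lies in some $\sigma(C)$, some facet omits $v$. Since the opposite vertex also lies in some $\sigma(C)$, there is a basis $B$ with $e\notin B$ and $v\in F_B$. The face $F_B-v$ contains $B^\pm$, so it lies in no other facet. Hence the deletion of $v$ is not pure, and $\Delta(\sigma)$ is not vertex decomposable.
\end{ex}

The Cohen--Macaulayness theorem of \cite{EFL} uses only the Hilbert polynomial. No argument of that kind can give shellability, as the following consequence of a known construction shows.

\begin{prop}
There is a complex $\Delta$ that is not shellable, although $\mathcal I_\Delta\subset\kk[\x,\y]$ defines a kindred subscheme of $(\PP^1)^n$. This subscheme has the same multigraded Hilbert polynomial as the closure of a three-dimensional linear space with uniform matroid.
\end{prop}

\begin{proof}
A set $\cH\subseteq\{+,-\}^E$ is a \emph{maximum class of dimension $3$} if no restriction to four coordinates contains all $16$ patterns and $|\cH|=\sum_{i\le3}\binom ni$. This is the largest size allowed by the Sauer--Shelah lemma. A \emph{$D$-cube} is a set of $2^{|D|}$ sign vectors that agree outside $D$. For $D\subseteq S\subseteq E$, the restriction of a maximum class to $S$ contains exactly
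\begin{equation}\label{eq:count}
\sum_{i\le3-|D|}\binom{|S|-|D|}{i}
\end{equation}
$D$-cubes, because restrictions and reductions of maximum classes are maximum \cite[\S3.1]{CCMW}. Building on a construction of Hall, Chalopin, Chepoi, Moran and Warmuth \cite[\S4]{CCMW} found such a class $\cH$ with no \emph{corner}, that is, no member lying in a unique maximal cube.

Each $4$-set $C$ misses exactly one pattern $\sigma(C)$. This defines a signing of the uniform matroid of rank $3$, and we put $\Delta=\Delta(\sigma)$. By the Sauer--Shelah lemma, the restriction of $\cH$ to $S$ consists of all sign vectors on $S$ that avoid these patterns. So the faces of $\Delta$ having two vertices over each element of $D$, one over each element of $S\setminus D$, and no others, are counted by \eqref{eq:count}. These counts determine the $\Z^E$-graded Hilbert series. They also hold for the class of vectors with at most three minus signs, whose ideal is $\langle\y^C:|C|=4\rangle$. The assertions about $\mathcal I_\Delta$ now follow from \cite[\S2]{EFL}.

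The faces of largest size are the sets $F_B$ with $|B|=3$. Suppose that $\Delta$ is pure and has a shelling with last facet $F_B$. Let $R$ be the set of $v\in F_B$ such that $F_B-v$ lies in another facet. By the definition of a shelling, $F_B$ is the only facet containing $R$.

Suppose that $b^+,b^-\in R$, and put $A=B-b$. Every facet $F_{A+g}$ with $g\ne b$ contains exactly one of $b^+$ and $b^-$, and both cases occur. Two such facets of different kinds differ in at least two vertices. So the link of $A^\pm$ with its last facet removed is not shellable, a contradiction.

Hence $R$ has at most one vertex over each element, and it extends to a sign vector contained in $F_B$. This vector belongs to $\cH$ and lies in only one facet. It is therefore a corner, which is impossible.
\end{proof}

\end{document}
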